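\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\IC{\mathbb C}
\def\IR{\mathbb R}
\def\IZ{\mathbb Z}
\def\IN{\mathbb N}
\def\IQ{\mathbb Q}
\def\Oo{\mathcal{O}}
\def\Qbar{\overline{\IQ}}

\title{Height lower bounds for composite rings via Hadamard's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11G50, 11R04}
\keywords{Weil height, Northcott property, discriminant, integral basis}

\begin{document}

\begin{abstract}
Let $R$ be the ring generated by the rings of integers of a linearly disjoint
family of fields. In 2026 Man, Technau, Widmer and Yatsyna proved two lower bounds
for the Weil height on $R$, one in terms of a discriminant and one in terms of the
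degree. We give short proofs of both. A single determinant inequality yields the
first bound when it is estimated by rows, and the second when it is estimated by
columns. No finite places are used. The argument also removes the restriction to
bounded degrees from the first bound, and the restriction to prime degrees from
the second.
\end{abstract}

\maketitle

\section{Introduction}
Let $E$ be a number field and let $\alpha\in E$ be an algebraic integer. The
absolute multiplicative Weil height of $\alpha$ is
\begin{equation}\label{def:height}
H(\alpha)=\prod_{\rho:E\to\IC}\max\{1,|\rho(\alpha)|\}^{\frac{1}{[E:\IQ]}},
\end{equation}
with one factor for each embedding $\rho$. The value does not depend on $E$ (see
\cite[Section 1.5]{BG}). Only heights of algebraic integers occur in our proofs.

A subset of $\Qbar$ has the \emph{Northcott property}, or (N), if each of its
subsets of bounded height is finite. This notion is due to Bombieri and Zannier
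\cite{BoZa}, who asked whether it holds for the compositum $\IQ^{(d)}$ of all
number fields of degree at most $d$. They settled the case $d=2$. For $d\geq 3$
the question is open; see \cite{Kala} for recent progress. Man, Technau, Widmer and
Yatsyna \cite{MTWY} established (N) for a subring of $\IQ^{(3)}$ that is generated
by maximal orders and has $\IQ^{(3)}$ as its field of fractions. Their main results
are two height lower bounds for rings of this kind, and the purpose of this note is
to prove them more simply. We keep their notation.

\begin{definition}\label{def:notation}
\noindent
\begin{itemize}
\item[(a)] The ring of integers of a field $K\subseteq\Qbar$ is $\Oo_K$, and the
discriminant of a number field $K$ is $\Delta_K$. A product of subrings of $\Qbar$
means the ring they generate.
\item[(b)] We fix a field $L_0\subseteq\Qbar$, possibly of infinite degree, and
number fields $K_1,K_2,\ldots$ with $d_i=[K_i:\IQ]>1$. We put
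\[
L_m=L_0\prod_{i=1}^mK_i,\qquad F_m=L_0\prod_{i\neq m}K_i,\qquad
R=\Oo_{L_0}\prod_{i\geq 1}\Oo_{K_i}.
\]
\item[(c)] The fields $L_0,K_1,K_2,\ldots$ are called linearly disjoint over $\IQ$
if any finitely many of them are. In that case $K_m$ and $F_m$ are linearly disjoint
over $\IQ$ for every $m$.
\end{itemize}
\end{definition}

The first bound is in terms of the degree over $L_0$.

\begin{theorem}\label{thm:degree}
Let $L_0,K_1,K_2,\ldots$ be linearly disjoint over $\IQ$, with $d_i\leq d$ for all
$i$. Then every $\alpha\in R$ satisfies
\begin{equation}\label{ineq:degree}
H(\alpha)\geq c_d\left(\log[L_0(\alpha):L_0]\right)^{\frac{2}{d^2(d+1)}},
\end{equation}
where $c_d>0$ depends on $d$ alone.
\end{theorem}

As $H(\alpha)\geq 1$ and $d^2(d+1)/2\leq d^3$, the bound also holds with the
exponent $1/d^3$, after adjusting $c_d$. In that form it is \cite[Theorem 1]{MTWY},
where all $d_i$ are required to be prime. Theorem \ref{thm:degree} also contains the
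variant \cite[Theorem 4]{MTWY}, in which primality is traded for conditions on Galois
closures and intermediate fields.

The second bound is in terms of the discriminant.

\begin{theorem}\label{thm:disc}
Let $L_0,K_1,K_2,\ldots$ be linearly disjoint over $\IQ$. Then every $\alpha\in R$
with $L_{m-1}(\alpha)=L_m$ satisfies
\begin{equation}\label{ineq:disc}
H(\alpha)\geq d_m^{-\frac{1}{2(d_m-1)}}|\Delta_{K_m}|^{\frac{1}{2d_m(d_m-1)}}
\geq\frac{1}{\sqrt2}\,|\Delta_{K_m}|^{\frac{1}{2d_m(d_m-1)}}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 2]{MTWY}, which assumes $d_i\leq d$ for all $i$ and has
a constant depending on $d$. The constant $1/\sqrt2$ is best possible, as one sees
from $L_0=\IQ$, $m=1$, $\alpha=\sqrt{-1}$ and $K_1=\IQ(\alpha)$.

Let us explain where the simplification comes from. In \cite{MTWY} the number
$\alpha$ is expanded in powers of integral generators $\theta_i$ of the $K_i$, so the
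indices $[\Oo_{K_i}:\IZ[\theta_i]]$ appear as denominators and must be followed down
the tower. For each prime $p\geq d$ they are made coprime to $p$ by a new choice of
generators, using a theorem of von \.{Z}yli\'{n}ski. The primes $p<d$ are handled by
a bound for their exponents in $\Delta_{K_m}$. The degree bound is then deduced by
reordering the fields and counting number fields of bounded discriminant.

We use an integral basis of $K_m$ instead, so there are no denominators. We also take
the coefficients in $F_m$ rather than in $L_{m-1}$, so there is no tower to descend.
What remains is the fact that a non-zero algebraic integer has norm of modulus at
least $1$ (Lemma \ref{lem:det}). Theorem \ref{thm:disc} follows from this and
Hadamard's inequality. For Theorem \ref{thm:degree} the only further input is the
existence of a reduced lattice basis.

These tools are classical. Applying Hadamard's inequality to a Vandermonde matrix is
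Mahler's method \cite{Mahler}. Relative versions of his inequality are due to
Silverman \cite[Theorem 2]{Silverman} and to Dixit and Kala (see
\cite[Section 1]{MTWY}). Our computation in Section \ref{sec:disc} is the
archimedean part of the proof of Silverman's inequality in \cite[Section 2]{Widmer},
which follows Roy and Thunder \cite{RT}. The difference is that we work in the order
$\Oo_F\Oo_K$ and not in $\Oo_{FK}$. For linearly disjoint $F$ and $K$ this order has
discriminant $\Delta_K$ over $\Oo_F$, even when $FK/F$ is unramified.
Section \ref{sec:degree} uses the familiar principle that a lattice does not acquire
much shorter vectors under extension of scalars (compare \cite{RTabs}). A non-zero
integral coefficient is exploited in a similar way in \cite{PTW}, to bound the house
from below. The closing count of polynomials comes from the usual proof of Hermite's
finiteness theorem (compare \cite{Schmidt}).

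Theorem \ref{thm:degree} gives \cite[Corollary 1]{MTWY} without its hypothesis on
intermediate fields. The deduction is the standard one, as in
\cite[Theorem 2.1]{DvZa}.

\begin{corollary}\label{cor:N}
Let $L_0,K_1,K_2,\ldots$ be linearly disjoint over $\IQ$, with bounded degrees
$d_i$. If $\Oo_{L_0}$ has (N), then so does $R$.
\end{corollary}
\begin{proof}
Consider the $\alpha\in R$ with $H(\alpha)\leq X$. By Theorem \ref{thm:degree} their
minimal polynomials over $L_0$ have bounded degree. The coefficients lie in
$\Oo_{L_0}$ and are, up to sign, elementary symmetric functions of conjugates of
$\alpha$. Since conjugates have the same height, $H(ab)\leq H(a)H(b)$ and
$H(a+b)\leq 2H(a)H(b)$, these coefficients have bounded height. So only finitely many
polynomials occur.
\end{proof}

For example, let $L_0=\IQ^{(2)}$, which has (N) by \cite{BoZa}, and let the $K_m$ be
cubic with $K_m\not\subseteq L_{m-1}$. A rational cubic polynomial has square
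discriminant in $L_{m-1}$, so over $L_{m-1}$ it either splits or is irreducible.
Hence $[L_m:L_{m-1}]=3$ for all $m$, the fields are linearly disjoint, and $R$ has
(N). This is the result on $\IQ^{(3)}$ mentioned above.

\section{Proof of Theorem \ref{thm:disc}}\label{sec:disc}

Let $F$ and $K$ be number fields, linearly disjoint over $\IQ$, of degrees $f$ and
$n$. Let $\sigma_1,\ldots,\sigma_n$ be the embeddings of $K$ into $\IC$, and let
$\tau$ run over those of $F$. Since $FK\cong F\otimes_\IQ K$, there is a unique
embedding $\tau_i$ of $FK$ that extends both $\tau$ and $\sigma_i$, and these are all
the embeddings of $FK$. For an algebraic integer $\alpha\in FK$ we can therefore
write (\ref{def:height}) as
\begin{equation}\label{eq:M}
H(\alpha)^{fn}=\prod_\tau M_\tau(\alpha),\qquad\text{where }
M_\tau(\alpha)=\prod_{i=1}^n\max\{1,|\tau_i(\alpha)|\}.
\end{equation}
Both theorems rest on the following lemma. In the matrix $(\tau_i(x_k))$ the rows are
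indexed by $i$ and the columns by $k$.

\begin{lemma}\label{lem:det}
If $x_1,\ldots,x_n\in\Oo_F\Oo_K$ are linearly independent over $F$, then
\[
|\Delta_K|^{f/2}\leq\prod_\tau\left|\det(\tau_i(x_k))\right|.
\]
\end{lemma}
\begin{proof}
Take a $\IZ$-basis $\omega_1,\ldots,\omega_n$ of $\Oo_K$, and write
$x_k=\sum_j a_{jk}\omega_j$ with $a_{jk}\in\Oo_F$. By the linear independence,
$a=\det(a_{jk})$ is a non-zero element of $\Oo_F$. From
$\tau_i(x_k)=\sum_j\sigma_i(\omega_j)\tau(a_{jk})$ we get
$|\det(\tau_i(x_k))|=|\Delta_K|^{1/2}|\tau(a)|$. Finally,
$\prod_\tau|\tau(a)|=|N_{F/\IQ}(a)|\geq 1$.
\end{proof}

Hadamard's inequality states that the modulus of a complex determinant is at most
the product of the Euclidean lengths of its rows, and likewise for its columns.

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Put $K=K_m$ and $n=d_m$. As $R\subseteq\Oo_{F_m}\Oo_K$, we have
$\alpha\in\Oo_F\Oo_K$ for some number field $F\subseteq F_m$, and $F$ is linearly
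disjoint from $K$. Since $K\subseteq L_{m-1}(\alpha)\subseteq F_m(\alpha)$, the
degree of $\alpha$ over $F_m$ is at least $[F_mK:F_m]=n$. Hence Lemma \ref{lem:det}
applies to $1,\alpha,\ldots,\alpha^{n-1}$. The $i$-th row of
$(\tau_i(\alpha^{k-1}))$ has length at most
$\sqrt n\max\{1,|\tau_i(\alpha)|\}^{n-1}$. Hadamard's inequality and (\ref{eq:M})
now give
\[
|\Delta_K|^{f/2}\leq\prod_\tau n^{n/2}M_\tau(\alpha)^{n-1}
=n^{fn/2}H(\alpha)^{fn(n-1)}.
\]
This is the first inequality in (\ref{ineq:disc}). The second holds because
$n\leq 2^{n-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:degree}}\label{sec:degree}

We need Hermite's inequality for lattice bases, in the following form (see, e.g.,
\cite[Section 1, (1.8)]{LLL}). Every lattice of rank $n$ and covolume $V$ in a
Euclidean space has a basis whose lengths have product at most $2^{n(n-1)/4}V$.

For a number field $K$ of degree $n$ and $x\in K$, let $\|x\|$ be the length of
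$(\sigma_1(x),\ldots,\sigma_n(x))\in\IC^n=\IR^{2n}$. The image of $\Oo_K$ is a
lattice of rank $n$. Its covolume is $|\Delta_K|^{1/2}$, because the Hermitian Gram
matrix of an integral basis is real and has determinant $|\Delta_K|$. So $\Oo_K$ has
a $\IZ$-basis $\omega_1,\ldots,\omega_n$ with
\begin{equation}\label{ineq:Hermite}
\|\omega_1\|\cdots\|\omega_n\|\leq 2^{n(n-1)/4}|\Delta_K|^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Choose a minimal finite set $S\subset\IN$ with
$\alpha\in\Oo_{L_0}\prod_{i\in S}\Oo_{K_i}$. Then $[L_0(\alpha):L_0]\leq d^{\#S}$, so
it is enough to show that
\begin{equation}\label{ineq:S}
\#S\ll_d H(\alpha)^{d^2(d+1)/2}.
\end{equation}
We do this by finding a small irrational integer in $K_m$ for each $m\in S$.

Fix $m\in S$, put $K=K_m$ and $n=d_m$, and take a basis as in (\ref{ineq:Hermite}).
Write
\[
\alpha=a_1\omega_1+\cdots+a_n\omega_n,\qquad
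a_1,\ldots,a_n\in A=\Oo_{L_0}\prod_{i\in S\setminus\{m\}}\Oo_{K_i}.
\]
The minimality of $S$ gives $\alpha\notin A$. After renumbering the basis we
therefore have $a_1\neq 0$ and $\omega_1\notin\IZ$. The field
$F=\IQ(a_1,\ldots,a_n)\subseteq F_m$ is linearly disjoint from $K$, and so
$\alpha,\omega_2,\ldots,\omega_n$ are linearly independent over $F$. We apply
Lemma \ref{lem:det} to these elements. In the matrix belonging to $\tau$, the first
column has length at most $\sqrt n\,M_\tau(\alpha)$, and the others have lengths
$\|\omega_2\|,\ldots,\|\omega_n\|$. Using Hadamard's inequality and (\ref{eq:M}), and
taking $f$-th roots, we obtain
\[
|\Delta_K|^{1/2}\leq\sqrt n\,H(\alpha)^n\|\omega_2\|\cdots\|\omega_n\|.
\]
Comparison with (\ref{ineq:Hermite}) yields
\[
\|\omega_1\|\leq T:=2^{d(d-1)/4}\sqrt d\,H(\alpha)^d.
\]

Thus for each $m\in S$ there is $\beta_m\in\Oo_{K_m}\setminus\IZ$ whose conjugates
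all have modulus at most $T$. The $\beta_m$ are distinct, since
$K_m\cap K_{m'}=\IQ$ for $m\neq m'$. Multiplying its minimal polynomial by a power of
$X$, we see that $\beta_m$ is a root of some $X^d+b_1X^{d-1}+\cdots+b_d\in\IZ[X]$
with $|b_k|\leq 2^dT^k$. Each such polynomial has at most $d$ roots, and $T\geq 1$.
Therefore
\[
\#S\leq d\prod_{k=1}^d\left(2^{d+1}T^k+1\right)\ll_d T^{d(d+1)/2},
\]
which proves (\ref{ineq:S}).
\end{proof}

\begin{remark}
As in \cite{Schmidt}, one can pass to elements of trace zero. The numbers
$d_m\beta_m-\mathrm{Tr}_{K_m/\IQ}(\beta_m)\in\Oo_{K_m}\setminus\IZ$ have conjugates
of modulus at most $2dT$, and for them $b_1=0$. This saves a factor $T$ in the count,
and raises the exponent in (\ref{ineq:degree}) to $2/(d(d-1)(d+2))$.
\end{remark}

\end{document}
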